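\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\MMS}{\textsc{MMS}}
\newcommand{\APS}{\operatorname{APS}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\alloc}{\mathcal{A}}

\title{\bfseries An Elementary Auction for Maximin Fair Allocations\\
Under Matroid-Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barman and Verma showed that, when agents have matroid-rank valuations, some
welfare-maximizing allocation of indivisible goods gives every agent her maximin
share, and that one can be found in polynomial time. We give a short proof of
this theorem from first principles. Agents repeatedly take a cheapest good that
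raises their value, subject to a quota on expensive goods. The process stops
after at most $2m^2$ steps, where $m$ is the number of goods, and a single
inequality shows that the outcome is both fair and welfare-maximizing.

The proof uses no matroid union theorem, exchange graph or augmenting path, and
the algorithm never computes a maximin share. With unequal quotas, the same
argument gives the AnyPrice share for arbitrary entitlements.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among $n$ agents, a standard measure of what
an agent is owed is her \emph{maximin share}~\cite{Bud11}. This is the largest
value that she can secure by splitting the goods into $n$ bundles and keeping
the worst one. An allocation that meets all $n$ of these claims at once is called
an $\MMS$ allocation. Even for additive valuations there may be
none~\cite{KPW18}.

Matroid-rank valuations behave better. These are the submodular valuations under
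which an extra good adds either zero or one, and they arise, for instance, when
housing units are matched to the members of a group~\cite{BCIZ21}. For this
class, Barman and Verma~\cite[Theorem~1]{BV21} proved that an $\MMS$ allocation
of maximum social welfare always exists and can be computed with polynomially
many value queries, in polynomial time.

Their proof draws on a good deal of matroid theory. The matroid union algorithm
supplies an initial allocation and, together with a balancing procedure, each
agent's share. The matroid union theorem bounds the sum of the shares of any
group of agents. A reachability criterion converts this bound into a path in an
exchange graph. Finally, two lemmas on unique perfect matchings justify moving
goods along a shortest such path.

\paragraph{Our Contributions.}
We prove the full theorem of Barman and Verma (Theorem~\ref{theorem:mms} below)
with none of these ingredients. The algorithm is one loop, which starts from
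empty bundles and moves one good at a time. The price of a good is the number of
times that it has been taken. An agent may take a cheapest good among those that
raise her value, even from another agent, provided that she passes a quota test.
Roughly, the test forbids her to hold more than a $1/n$ fraction of the goods
above any high price level.

The quota is the new element, and it does two jobs. While everybody respects it,
prices cannot exceed $2m$, so the loop stops. When it blocks an agent, she
already has her maximin share, so the shares never have to be computed. The
analysis consists of two short lemmas and uses only diminishing returns and the
pigeonhole principle; no outside result is invoked. Section~\ref{section:aps}
notes that the argument also covers unequal entitlements.

\paragraph{Additional Related Work.}
The General Yankee Swap algorithm of Viswanathan and Zick~\cite{VZ23} is another
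way to compute the allocation. It takes the shares as input, augments along
shortest paths in the exchange graph, and relies on~\cite{BV21} for the fact that
all the shares can be met. One can also shorten the original argument by
truncating each agent's matroid at her share and applying the matroid union
theorem~\cite[Chapter~42]{Sch03} to the truncations. This leaves the main work to
that theorem, and it still needs the union algorithm to compute the shares, find
the bundles and raise the welfare. The proof below, with nothing cited, replaces
all of these steps. Kulkarni, Kulkarni and Mehta~\cite{KKM24} showed that the
maximin share equals the AnyPrice share for matroid-rank valuations and equal
entitlements.

Several of our ideas are borrowed. Ascending prices for substitute goods go back
to Kelso and Crawford~\cite{KC82}. Reading off a certificate of optimality from
an empty level is familiar from push-relabel methods~\cite{GT88}, which Frank and
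Mikl\'os~\cite{FM12} applied to matroid partition. Blikstad and Tu~\cite{BT25}
and Huang and Kobayashi~\cite{HK26} gave auctions for matroid intersection. The
closest to ours is Algorithm~1 of~\cite{HK26}: with the quota replaced by a price
cap, our loop is essentially that algorithm specialized to matroid union.
Lemma~\ref{lemma:key} takes the place of their invariant that the current set
lies in a minimum-price base. These works do not treat maximin shares. Lastly,
the upper bound on a share that we obtain by pigeonhole appears in the proof
of~\cite[Lemma~3]{BV21}, where it is derived from the matroid union theorem.

\section{Notation and Preliminaries}
\label{section:notation}

There are $n\ge1$ agents, indexed by $[n]=\{1,\dots,n\}$, and $m\ge1$ goods,
indexed by $[m]$. Agent $i$ has a valuation $v_i$ on subsets of $[m]$, which an
algorithm accesses by querying values $v_i(S)$. We abbreviate $S\cup\{g\}$ to
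$S+g$.

\paragraph{Allocations and Social Welfare.}
A \emph{partial allocation} is a tuple $\alloc=(A_1,\dots,A_n)$ of disjoint,
possibly empty, sets of goods. It is an \emph{allocation} if these bundles cover
$[m]$. Its \emph{social welfare} is $\SW(\alloc)=\sum_i v_i(A_i)$.

\paragraph{Fairness Notion.}
The maximin share of agent $i$ is
\[
\mu_i=\max_{(B_1,\dots,B_n)}\ \min_{j\in[n]} v_i(B_j),
\]
where the maximum is over all allocations.

\begin{definition}[$\MMS$]
An allocation $\alloc$ is an $\MMS$ allocation if $v_i(A_i)\ge\mu_i$ for every
agent $i$.
\end{definition}

\paragraph{Rank functions.}
Each $v_i$ is the rank function of a matroid on $[m]$. In other words,
$v_i(\emptyset)=0$, every marginal value $v_i(S+g)-v_i(S)$ is $0$ or $1$, and
$v_i$ is \emph{submodular}: the marginal value of $g$ does not increase when $S$
is enlarged. In particular, $v_i$ is monotone. For all $B,L,X\subseteq[m]$ we
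have
\begin{gather}
v_i(B)\le v_i(L)+|B\setminus L|, \label{eq:upper}\\
v_i(X\cup L)=v_i(X)\quad\text{if } v_i(X+g)=v_i(X)\text{ for every } g\in L.
\label{eq:span}
\end{gather}
For~\eqref{eq:upper}, add the goods of $B\setminus L$ to $L$ one at a time; each
adds at most one. For~\eqref{eq:span}, add the goods of $L$ to $X$ one at a time;
by submodularity, each adds nothing.

\section{Maximin Share Guarantee via an Auction with Quotas}
\label{section:mms}

Algorithm~\ref{algo:auction} maintains a partial allocation $(A_1,\dots,A_n)$ and
an integer price $p(g)$ for each good. A good $g$ is \emph{useful} to agent $i$
if $v_i(A_i+g)>v_i(A_i)$; it may be unassigned or held by another agent. For each
integer $s\ge0$, the current prices split the goods into low and high ones:
\[
L_s=\{g: p(g)<s\},\qquad H_s=\{g: p(g)\ge s\}.
\]
Agent $i$ \emph{passes the quota test} for a good $g$ if
\begin{equation}
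|A_i\cap H_{s+1}|+1\le \frac{|H_s|}{n}
\qquad\text{for every integer $s$ with } m\le s\le p(g). \tag{Q}\label{eq:test}
\end{equation}
The test is vacuous when $p(g)<m$.

\begin{algorithm}[ht]
\caption{\textsc{QuotaAuction}}\label{algo:auction}
\textbf{Input:} Value oracles for matroid-rank valuations $v_1,\dots,v_n$ on
$[m]$.\\
\textbf{Output:} An $\MMS$ allocation of maximum social welfare.
\begin{algorithmic}[1]
\STATE Set $A_i\gets\emptyset$ for every agent $i$, and $p(g)\gets0$ for every
good $g$
\WHILE{some agent $i$ passes \eqref{eq:test} for a good $g$ that is cheapest
among the goods useful to her}
\STATE Agent $i$ \emph{takes} $g$: remove $g$ from its holder, if any, add it to
$A_i$, and raise $p(g)$ by one
\ENDWHILE
\STATE Give the unassigned goods to agent $1$ and \textbf{return} the resulting
allocation
\end{algorithmic}
\end{algorithm}

The agent and the good in each iteration may be chosen arbitrarily among those
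that qualify. A price changes only when the good is taken, prices never fall, and
every good of positive price has a holder. Call an integer $s\ge0$ \emph{vacant}
if no good has price exactly $s$. In that case $H_s=H_{s+1}$, and every good of
this set has a holder, so
\begin{equation}
|H_s|=\sum_{j\in[n]}|A_j\cap H_{s+1}|\qquad\text{whenever $s$ is vacant.}
\label{eq:vacant}
\end{equation}

The first lemma is the key to both fairness and efficiency. It rests on the fact
that an agent turns to an expensive good only when the cheap ones add nothing for
her.

\begin{lemma}\label{lemma:key}
Consider the state after any number of iterations, an agent $i$ and an integer
$s\ge0$. If no good of $L_s$ is useful to $i$, then
\[
v_i(A_i)\ \ge\ v_i(L_s)+|A_i\cap H_{s+1}|.
\]
\end{lemma}

\begin{proof}
Let $L$ be the present set $L_s$. List the goods of $A_i\cap H_{s+1}$ as
$g_1,\dots,g_k$, in the order in which $i$ last took them. Fix $j\in[k]$, and let
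$X$ be her bundle just before she last took $g_j$. Then $X$ contains
$g_1,\dots,g_{j-1}$.

At that moment $g_j$ had price at least $s$, and every good of $L$ had price less
than $s$. Since $g_j$ was a cheapest useful good, no good of $L$ was useful to
her. By~\eqref{eq:span},
\[
v_i(X\cup L)=v_i(X)<v_i(X+g_j)\le v_i\big((X\cup L)+g_j\big).
\]
Thus $g_j$ adds one to $X\cup L$. By submodularity, it also adds one to the
subset $L\cup\{g_1,\dots,g_{j-1}\}$. Summing over $j$ gives
\[
v_i(L)+k=v_i\big(L\cup\{g_1,\dots,g_k\}\big)\le v_i(L\cup A_i)=v_i(A_i),
\]
where the last step is~\eqref{eq:span} and the hypothesis.
\end{proof}

The second lemma shows that the quota brings the auction to an end.

\begin{lemma}\label{lemma:stop}
The loop of Algorithm~\ref{algo:auction} runs for at most $2m^2$ iterations.
\end{lemma}

\begin{proof}
Throughout the loop,
\begin{equation}
|A_j\cap H_{s+1}|\le \frac{|H_s|}{n}
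\qquad\text{for every agent $j$ and every $s\ge m$.}\label{eq:quota}
\end{equation}
Indeed, the left side starts at zero and the right side never falls. The left
side rises only when $j$ takes a good that had price at least $s$. It then rises
by one, and \eqref{eq:test} has checked that there is room for this.

Suppose that an agent $i$ is about to take a good $g$ with $p(g)\ge2m$. There are
only $m-1$ other goods, so some $s\in\{m,\dots,2m-1\}$ is vacant. For this $s$,
inequality~\eqref{eq:quota} holds for all agents, and by~\eqref{eq:test} it is
strict for $i$. Summing gives $\sum_j|A_j\cap H_{s+1}|<|H_s|$, which
contradicts~\eqref{eq:vacant}. So no price ever exceeds $2m$. Each iteration
raises one of the $m$ prices by one, and the bound follows.
\end{proof}

The theorem now follows from two applications of Lemma~\ref{lemma:key}: one at a
level where the quota test fails, and one at a vacant level.

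\begin{theorem}[Barman and Verma~\cite{BV21}]\label{theorem:mms}
For any matroid-rank valuations $v_1,\dots,v_n$, there is an $\MMS$ allocation
whose social welfare is the maximum over all allocations. Such an allocation can
be found in polynomial time from value oracles.
\end{theorem}

\begin{proof}
An iteration of Algorithm~\ref{algo:auction} needs $O(nm)$ value queries to find
the useful goods, and some counting to evaluate~\eqref{eq:test}. By
Lemma~\ref{lemma:stop}, the algorithm therefore runs in polynomial time. Consider
the partial allocation $\alloc=(A_1,\dots,A_n)$ and the prices when the loop
ends. Handing out the unassigned goods lowers nobody's value, so it suffices to
prove both guarantees for $\alloc$.

\emph{Fairness.} Fix an agent $i$. If no good is useful to her, then
$v_i(A_i)=v_i([m])\ge\mu_i$ by~\eqref{eq:span}. Otherwise, let $g$ be a cheapest
good useful to her. Since the loop has ended, \eqref{eq:test} fails at some
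$s\le p(g)$, that is,
\[
|H_s|/n<|A_i\cap H_{s+1}|+1.
\]
No good of $L_s$ is useful to $i$, because these goods are cheaper than $g$. Take
a partition of the goods into $n$ bundles, each worth at least $\mu_i$ to her.
One bundle $B$ has $|B\cap H_s|\le|H_s|/n$, and hence
$|B\cap H_s|\le|A_i\cap H_{s+1}|$ by integrality. By~\eqref{eq:upper} and
Lemma~\ref{lemma:key},
\begin{equation}
v_i(B)\le v_i(L_s)+|B\cap H_s|\le v_i(L_s)+|A_i\cap H_{s+1}|\le v_i(A_i).
\label{eq:fair}
\end{equation}
Therefore $v_i(A_i)\ge\mu_i$.

\emph{Welfare.} The test is vacuous for prices below $m$, so at the end no good
of $L_m$ is useful to anyone. There are only $m$ goods, so some
$s\in\{0,\dots,m\}$ is vacant. As $L_s\subseteq L_m$, Lemma~\ref{lemma:key}
applies at this $s$ to every agent. For any allocation $(B_1,\dots,B_n)$, using
\eqref{eq:upper}, \eqref{eq:vacant} and Lemma~\ref{lemma:key} in turn, we get
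\[
\sum_i v_i(B_i)\le\sum_i v_i(L_s)+|H_s|
=\sum_i\big(v_i(L_s)+|A_i\cap H_{s+1}|\big)\le\SW(\alloc). \qedhere
\]
\end{proof}

\section{AnyPrice Share Guarantee for Unequal Entitlements}
\label{section:aps}

This section is not needed for Theorem~\ref{theorem:mms}. Suppose that the agents
have rational entitlements $b_1,\dots,b_n>0$ summing to one. The \emph{AnyPrice
share} of Babaioff, Ezra and Feige~\cite{BEF21b} is
\[
\APS_i=\min_{q}\ \max\Big\{v_i(B): B\subseteq[m],\ \sum_{g\in B}q(g)\le b_i\Big\},
\]
where $q$ ranges over nonnegative price vectors of total one. We bound this share
by pricing a set of goods uniformly, a device also used by Chen, Li, Luo and
Zhang~\cite[Lemma~1]{CLLZ26}.

\begin{theorem}\label{theorem:aps}
Replace $|H_s|/n$ by $b_i|H_s|$ in the quota test of each agent $i$. Then
Algorithm~\ref{algo:auction} returns, in polynomial time, an allocation of
maximum social welfare in which every agent $i$ has value at least $\APS_i$.
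\end{theorem}

\begin{proof}
Lemma~\ref{lemma:key} does not involve the test. Lemma~\ref{lemma:stop} holds with
$b_j|H_s|$ on the right side of~\eqref{eq:quota}, since these quotas still sum to
$|H_s|$. The welfare argument is unchanged.

An agent $i$ with no useful good at the end has value $v_i([m])\ge\APS_i$.
Otherwise, her test for a cheapest useful good $g$ fails at some $s\le p(g)$. The
set $H_s$ contains $g$, so we may define $q$ to be $1/|H_s|$ on $H_s$ and zero
elsewhere. Every bundle $B$ of $q$-price at most $b_i$ satisfies
$|B\cap H_s|\le b_i|H_s|<|A_i\cap H_{s+1}|+1$. Thus \eqref{eq:fair} holds for
every such $B$, and $\APS_i\le v_i(A_i)$.
\end{proof}

\section{Conclusion and Future Work}

Under matroid-rank valuations, maximin fairness and maximum welfare both follow
from letting agents take cheapest useful goods under a proportional quota. The
final prices explain the outcome: a level at which an agent is blocked certifies
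that she has her share, and a vacant level certifies that the welfare is optimal.

We have aimed at simplicity and have not tried to optimize the $O(nm^3)$ bound on
value queries. It would be interesting to know whether price scaling can reduce
the number of iterations, and whether a similar quota gives a direct route to the
groupwise versions of the maximin share guarantee.

\begin{thebibliography}{99}

\bibitem{BEF21b}
M.~Babaioff, T.~Ezra and U.~Feige.
Fair-share allocations for agents with arbitrary entitlements.
In \emph{Proc.\ EC}, 2021.

\bibitem{BV21}
S.~Barman and P.~Verma.
Existence and computation of maximin fair allocations under matroid-rank
valuations.
In \emph{Proc.\ AAMAS}, 2021. Statement numbers refer to arXiv:2012.12710.

\bibitem{BCIZ21}
N.~Benabbou, M.~Chakraborty, A.~Igarashi and Y.~Zick.
Finding fair and efficient allocations for matroid rank valuations.
\emph{ACM Transactions on Economics and Computation}, 9(4), 2021.

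\bibitem{BT25}
J.~Blikstad and T.-W.~Tu.
Efficient matroid intersection via a batch-update auction algorithm.
In \emph{Proc.\ SOSA}, 2025. arXiv:2410.14901.

\bibitem{Bud11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from
equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

\bibitem{CLLZ26}
Z.~Chen, B.~Li, Z.~Luo and J.~Zhang.
On the fair allocation to asymmetric agents with binary XOS valuations.
arXiv:2601.09299, 2026.

\bibitem{FM12}
A.~Frank and Z.~Mikl\'os.
Simple push-relabel algorithms for matroids and submodular flows.
\emph{Japan Journal of Industrial and Applied Mathematics}, 29, 2012.

\bibitem{GT88}
A.~V.~Goldberg and R.~E.~Tarjan.
A new approach to the maximum-flow problem.
\emph{Journal of the ACM}, 35(4), 1988.

\bibitem{HK26}
C.-C.~Huang and Y.~Kobayashi.
Auction-based algorithms for matroid intersection: Near-linear query complexity
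and constant-pass semi-streaming.
arXiv:2609.38685, 2026.

\bibitem{KC82}
A.~S.~Kelso and V.~P.~Crawford.
Job matching, coalition formation, and gross substitutes.
\emph{Econometrica}, 50(6), 1982.

\bibitem{KKM24}
P.~Kulkarni, R.~Kulkarni and R.~Mehta.
Approximating APS under submodular and XOS valuations with binary marginals.
In \emph{Proc.\ AAMAS}, 2024. arXiv:2312.08509.

\bibitem{KPW18}
D.~Kurokawa, A.~D.~Procaccia and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2), 2018.

\bibitem{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{VZ23}
V.~Viswanathan and Y.~Zick.
A general framework for fair allocation under matroid rank valuations.
In \emph{Proc.\ EC}, 2023. arXiv:2208.07311.

\end{thebibliography}

\end{document}
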